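# A double-counting proof that probabilistic membership in PAL² is tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli, Monet, Raphaël and Salvati proved that the probability that a word with $n$ independent random letters is a product of two palindromes can be computed in $O(n^3|\Sigma|)$ operations. We give a one-page proof from first principles, with the bound $O(n^2|\Sigma|)$. A cyclic word fixed by some reflection is fixed by as many reflections as rotations. Taking expectations in this equality gives a recurrence for the answer. Two supplements recover the circuit form of the theorem and give a short proof of the accompanying #P-hardness result.

## 1. Introduction

Let $\Sigma$ be a finite alphabet. A *probabilistic word* is a sequence $p=(p_0,\dots,p_{n-1})$ of probability distributions on $\Sigma$ with rational values. It defines a random word $w=w_0\cdots w_{n-1}$ with independent letters, where $\Pr[w_i=a]=p_i(a)$. For a language $L$, write $p(L)=\Pr[w\in L]$. Let

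$$\mathrm{PAL}^2=\{uv : u\text{ and }v\text{ are palindromes, possibly empty}\}.$$

This language is context-free with unbounded inherent ambiguity [2], so $p(\mathrm{PAL}^2)$ cannot be obtained by simply summing over parse trees.

**Theorem 1.** *Given a probabilistic word $p$ of length $n$ over $\Sigma$, one can compute $p(\mathrm{PAL}^2)$ exactly in time $O(n^2|\Sigma|)$, counting arithmetic operations at unit cost.*

This implies the main theorem of [1] (Theorem 6.10 of the extended version), which has the same hypotheses and cost model and the bound $O(n^3|\Sigma|)$.

### Previous work

The only earlier proof that I know for arbitrary $p$ is that of [1]. It has four stages.

1. It proves a lemma of Crestin [2] describing all factorizations into two palindromes of each power of a primitive word. The proof uses two auxiliary lemmas and classical theorems on commuting words and on conjugates of powers.
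2. It classifies words by their order and by the cut position in their primitive root. This gives two families of languages, $L_{n,d,j}$ and $M_{n,d,j}$, and a lemma decomposing the second family into the first.
3. It builds a circuit for each $M_{n,d,j}$, by treating each class of equal positions independently.
4. It inverts the decomposition using circuits with nested complement gates, and evaluates the resulting circuit.

For the uniform distribution, the problem is to count $\mathrm{PAL}^2\cap\Sigma^n$. Kemp [3] did this using generating functions and the number of factorizations of a power of a primitive word (see also [4, §3]). Howroyd [5] recorded a recurrence with Euler's function that is equivalent to Kemp's formula.

It is also known that products of two palindromes are the words with a cyclic reflection symmetry, and that two such symmetries yield a period. See Labbé [6, Lemmas 5 and 7].

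### What is new

The contribution is a proof that needs no classification of words. The identity behind the Kemp–Howroyd recurrence holds for each word separately, by a one-line bijection. It can therefore be averaged over any distribution, and the result is a recurrence whose last term is the desired probability.

This removes stages 1, 2 and 4. There are no primitive roots, least periods, unique factorizations, word equations or circuits. Only the elementary product of stage 3 remains. The proof cites nothing, and its one number-theoretic ingredient is Bézout's identity.

The better running time is a by-product. Most of that gain is accounting: a closer analysis of the construction in [1] gives $O(n^2|\Sigma|\log\log n)$.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 treat two other statements of [1] and are not needed for it.

## 2. Proof of Theorem 1

For $n=0$ the answer is 1, so let $n\ge1$. Read the indices of $w\in\Sigma^n$ modulo $n$. Call an integer $c$ an *axis* of $w$ if $w_{c-i}=w_i$ for all $i\in\mathbb Z$. Call an integer $t$ a *period* of $w$ if $w_{i-t}=w_i$ for all $i\in\mathbb Z$.

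For $0\le c<n$, the map $i\mapsto c-i \bmod n$ reverses each of the intervals $[0,c]$ and $[c+1,n-1]$. So $c$ is an axis exactly when $w_0\cdots w_c$ and $w_{c+1}\cdots w_{n-1}$ are palindromes. An empty factor can always be placed second. Hence **$w\in\mathrm{PAL}^2$ if and only if $w$ has an axis.**

For each positive divisor $d$ of $n$, put

$$x_d=\Pr[w\text{ has some axis and has period }d],\qquad q_{c,d}=\Pr[w\text{ has axis }c\text{ and period }d].$$

Every word has period $n$, so the number we want is $x_n$.

**The double count.** If $c$ is an axis, then $w_{c+t-i}=w_{i-t}$ for all $i$ and $t$. Therefore

$$c+t\text{ is an axis}\iff t\text{ is a period}.\tag{1}$$

If $w$ has period $d$, then whether an integer is an axis or a period depends only on its residue modulo $d$. If $w$ also has an axis, then (1) is a bijection between its periods and its axes modulo $d$. So every word $w$ satisfies

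$$\#\{c\in[1,d]: w\text{ has axis }c\text{ and period }d\}=\#\{t\in[1,d]: w\text{ has some axis and has periods }t,d\},$$

both sides being zero if $w$ has no axis or does not have period $d$.

The periods of $w$ form a subgroup of $\mathbb Z$, so $t$ and $d$ are both periods exactly when $\gcd(t,d)$ is one. Taking expectations gives $\sum_{c=1}^d q_{c,d}=\sum_{t=1}^d x_{\gcd(t,d)}$. Isolating the term $t=d$, we obtain

$$\boxed{\,x_d=\sum_{c=1}^{d}q_{c,d}-\sum_{t=1}^{d-1}x_{\gcd(t,d)}\,}\tag{2}$$

Each index $\gcd(t,d)$ on the right is a divisor of $n$ smaller than $d$.

**Computing $q_{c,d}$.** For $r\in\mathbb Z/d\mathbb Z$ and $a\in\Sigma$, let

$$f_{d,r}(a)=\prod_{0\le i<n,\ \ i\equiv r\ (\mathrm{mod}\ d)}p_i(a).$$

The sets $O=\{r,c-r\}$, each of size one or two, partition $\mathbb Z/d\mathbb Z$. A word has axis $c$ and period $d$ exactly when, for each $O$, all positions with residue in $O$ carry the same letter. Different sets $O$ concern disjoint sets of positions. By independence,

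$$q_{c,d}=\prod_{O}\ \sum_{a\in\Sigma}\ \prod_{r\in O}f_{d,r}(a).\tag{3}$$

**The algorithm.** For each divisor $d$ of $n$, in increasing order, tabulate the $f_{d,r}(a)$, evaluate (3) for $c=1,\dots,d$, and evaluate (2). Output $x_n$.

For one divisor $d$, the table costs $O(n|\Sigma|)$ and the $d$ products (3) cost $O(d^2|\Sigma|)$. Equation (2) costs $O(d^2)$, even with naive gcd computations. Finally,

$$\sum_{d\mid n}(n+d^2)\le n^2+n^2\sum_{k\ge1}\frac1{k^2}<3n^2,$$

so the total time is $O(n^2|\Sigma|)$. ∎

**Example.** Take six uniform bits. For $d=1,2,3,6$, formula (3) gives $64\sum_c q_{c,d}=2,6,12,72$. Then (2) gives $64x_1=2$, $64x_2=4$, $64x_3=8$, and

$$64x_6=72-(2+4+8+4+2)=52.$$

This is the known number of binary words of length 6 in $\mathrm{PAL}^2$ [5].

**Bit complexity.** Let $D$ be the product of the input denominators. Every rational computed from the input probabilities is an integer multiple of $D^{-n}$ and has absolute value at most $n$. So the algorithm also runs in polynomial time on a Turing machine.

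## 3. Supplement: the circuit form

On the way to their theorem, the authors of [1] construct a circuit for $\mathrm{PAL}^2\cap\Sigma^n$ (Claim 6.14). That statement also follows quickly from (1) and (3). Here we use their partition, which (1) justifies directly.

A *$(\times,\uplus,\complement)$-circuit* describes a set of assignments of letters to positions. Its inputs are the assignments "position $i$ carries $a$". Its gates take products over disjoint sets of positions, disjoint unions over a common set of positions, and complements.

**Proposition 2.** *For $n\ge1$, a $(\times,\uplus,\complement)$-circuit for $\mathrm{PAL}^2\cap\Sigma^n$ can be built in time $O(n^2|\Sigma|)$.*

*Proof.* For $d\mid n$ and $c\in\mathbb Z/d\mathbb Z$, let $Q_{c,d}$ be the set of words with axis $c$ and period $d$. In (3) and in the definition of $f_{d,r}(a)$, read products as $\times$, sums as $\uplus$, and each $p_i(a)$ as an input. This gives circuits for all the $Q_{c,d}$, of total size $O(n^2|\Sigma|)$.

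Let $E_{c,d}$ consist of the words in $Q_{c,d}$ whose least positive period is $d$. The least positive period divides all periods. By (1), a word whose least positive period is $d$ has at most one axis modulo $d$. Hence

$$E_{c,d}=Q_{c,d}\setminus\biguplus_{e\mid d,\ e<d}E_{c\bmod e,\,e},\qquad \mathrm{PAL}^2\cap\Sigma^n=\biguplus_{d\mid n}\ \biguplus_{c\in\mathbb Z/d\mathbb Z}E_{c,d}.$$

For $d=1$ nothing is subtracted. For $d>1$, use the identity $V\setminus U=\complement(\complement V\uplus U)$, valid when $U\subseteq V$. Each pair $(c,d)$ takes $O(d)$ further steps, for a total of $O(\sum_{d\mid n}d^2)=O(n^2)$. ∎

## 4. Supplement: hardness for a union of two unambiguous languages

The principal lower bound of [1] (Proposition 3.6) concerns a union of two unambiguous linear context-free languages. Its proof encodes Turing machine computations, following [7, 8]. The fact that two reflections force a period gives a direct proof with explicit languages.

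We use one classical result, which also underlies other hardness proofs in [1]: *counting the independent sets of a graph is #P-complete* [9].

Call the words of the prefix code $T=\{0,1,\#0,\#1\}$ *tokens*. A bit preceded by $\#$ is *marked*. Let $h$ be the morphism that erases $\#$. Define two auxiliary languages:

- $P$ consists of the words $w\in T^*$ for which $h(w)$ is a palindrome of even length.
- $K$ consists of the words in $T^*$ that begin with $\#$ and whose marked bits, read in order, form a word of $\{00,01,10\}^*$. This language is regular.

Put

$$L_1=P,\qquad L_2=\{0,1\}^*\,(P\cap K).$$

**Proposition 3.** *The languages $L_1,L_2\subseteq\{0,1,\#\}^*$ have unambiguous linear grammars. Computing $p(L_1\cup L_2)$ is in $\mathrm{FP}^{\#\mathrm P}$ and is #P-hard, even when each position of $p$ is either the letter $\#$ or a uniform bit.*

*Proof.* **Grammars.** The rules $S\to\varepsilon$ and $S\to sSt$, for tokens $s,t$ with $h(s)=h(t)$, generate $P$. This grammar is unambiguous because factorization into tokens is unique.

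For $L_2$, take the usual product with a deterministic automaton for $K$, with transition function $\delta$ and initial state $\iota$. The axiom is $Z$, and the rules are

$$Z\to0Z\mid 1Z\mid S_{\iota,\phi},\qquad S_{\alpha,\alpha}\to\varepsilon,\qquad S_{\alpha,\delta(\beta,t)}\to s\,S_{\delta(\alpha,s),\beta}\,t.$$

Here $\alpha,\beta$ are states, $\phi$ is a final state, and $s,t$ are as before. A derivation must leave $Z$ at the first $\#$. From there, its states are dictated by the unique run of the automaton on the remaining suffix. So this grammar is also unambiguous.

**Reduction.** Let $G$ be a simple graph with vertices $1,\dots,k$ and edges $e_1,\dots,e_m$, and let $I(G)$ be its number of independent sets. We may assume $m\ge1$ and $1\in e_1$.

Let $p$ consist of $m+1$ blocks $u_0,\dots,u_m$ of $2k$ uniform bits each, with some letters $\#$ inserted: for each edge $e_j=\{a,b\}$, mark the $a$-th and $b$-th bits of $u_j$. The first $\#$ then lies between $u_0$ and $u_1$.

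An outcome is in $L_1$ exactly when $u_0\cdots u_m$ is a palindrome. This has probability $2^{-k(m+1)}$.

An outcome is in $L_2$ exactly when $u_1\cdots u_m$ is a palindrome and no block has two marked bits equal to 1. The second condition has probability $(3/4)^m$ and involves only the first halves of the blocks. Given those halves, the first condition prescribes the $km$ bits in the second halves of $u_1,\dots,u_m$. So $p(L_2)=(3/4)^m2^{-km}$.

Write $u^R$ for the reversal of $u$. If both $u_0\cdots u_m$ and $u_1\cdots u_m$ are palindromes, then

$$u_j=u_{m-j}^R=u_{j+1}\qquad(0\le j<m).$$

Thus all blocks equal one palindrome $yy^R$ with $y\in\{0,1\}^k$. Conversely, every such choice satisfies both palindrome conditions. The condition on marked bits then says that $y$ is the indicator vector of an independent set. So exactly $I(G)$ outcomes lie in $L_1\cap L_2$, and

$$p(L_1\cup L_2)=2^{-k(m+1)}+(3/4)^m\,2^{-km}-I(G)\,2^{-2k(m+1)}.$$

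A single query therefore determines $I(G)$.

**Upper bound.** Let $p$ be any probabilistic word of length $n$, and let $D$ be the product of its denominators. At each position $i$, guess an integer in $[1,D]$, with $Dp_i(a)$ of the choices selecting the letter $a$. Accept if the resulting word is in $L_1\cup L_2$, which can be tested in polynomial time. The number of accepting paths is $D^n\,p(L_1\cup L_2)$. ∎
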